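\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Consecutive Multiples in the Subset Sums of a Sparse Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F(N,t)$ be the largest $u$ such that the subset sums of every $t$-element subset of $\{1,\ldots,N\}$ include $u$ consecutive multiples of some positive integer. Erd\H{o}s and S\'ark\"ozy introduced this function in 1992 and, for sparse sets, obtained bounds differing by a factor of order $\log N\log(t/\log N)$. We prove that their upper bound is the true order of magnitude:
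\[
F(N,t)\asymp\frac{t\log t}{\log N}
\qquad\text{for}\qquad (\log N)^6\le t\le\tfrac12\sqrt N .
\]
We also locate the threshold at which long progressions of this kind appear: $F(N,t)\to\infty$ if and only if $t/\log N\to\infty$. In fact, for each $k$, any $C_k\log N$ distinct integers in $[1,N]$ contain $k$ pairwise disjoint nonempty subsets with equal sums.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in additive number theory is how long an arithmetic progression must occur among the subset sums of a finite set of integers. Many applications require a \emph{homogeneous} progression, that is, one consisting of consecutive multiples of its common difference. For dense sets this requirement costs little. For sparse sets it changes the answer, and it is this case that we study.

For a finite set $P$ of positive integers, let $\Sigma(P)$ be the sum of its elements, and put
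\[
\FS(A):=\{\Sigma(P):\emptyset\ne P\subseteq A\}.
\]
Following Erd\H{o}s and S\'ark\"ozy \cite{ES}, let $F(N,t)$ be the largest integer $u$ such that, for every $A\subseteq\{1,\ldots,N\}$ with $|A|=t$, there are integers $x\ge0$ and $d\ge1$ with
\[
\{(x+1)d,(x+2)d,\ldots,(x+u)d\}\subseteq\FS(A).
\]
Let $G(N,t)\ge F(N,t)$ be the corresponding function for arbitrary arithmetic progressions.

Erd\H{o}s and S\'ark\"ozy proved that $F(N,t)>t/(18\log^2N)$ for large $N$ and $18\log^2N<t\le N$. In the other direction they showed that, for large $N$, an absolute constant $c_0$ and any $\eps>0$,
\begin{align}
F(N,t)&<\frac{16\,t}{\log N}\log\frac{t}{\log N}
 &&\bigl(c_0\log N<t<\tfrac13N^{1/3}\bigr),\label{eq:ES-upper}\\
F(N,t)&<(1+\eps)t
 &&\bigl(t_0(\eps)<t<(1-\eps)\sqrt N\bigr).\label{eq:ES-upper2}
\end{align}
Our main result closes the gap between these estimates as soon as $t$ exceeds a fixed power of $\log N$.

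\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that, for all $N\ge N_0$,
\[
F(N,t)\ge10^{-5}\,\frac{t\log t}{\log N}\qquad\bigl((\log N)^6\le t\le N\bigr).
\]
Consequently,
\[
F(N,t)\asymp\frac{t\log t}{\log N}\qquad\bigl((\log N)^6\le t\le\tfrac12\sqrt N\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $N,k\ge2$. Every subset of $\{1,\ldots,N\}$ with at least $24k^5e^{2k}\log N$ elements contains $k$ pairwise disjoint nonempty subsets with equal sums. Moreover, there are absolute constants $c,C>0$ such that
\[
F(N,t)\ge\exp\!\left(c\sqrt{\log\frac{t}{\log N}}\right)\qquad(C\log N\le t\le N).
\]
\end{theorem}

Since $F$ is nondecreasing in $t$, Theorem~\ref{thm:main2} and \eqref{eq:ES-upper} show that, as $N\to\infty$, one has $F(N,t)\to\infty$ exactly when $t/\log N\to\infty$.

We compare these statements with earlier work. The lower bound in \cite{ES} comes from the sunflower lemma. The petals of a sunflower of sets with equal sums are disjoint and have a common sum $d$, so $k$ petals give $d,2d,\ldots,kd$. The improved sunflower lemma \cite{ALWZ,Rao,BCW} turns this argument into
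\begin{equation}\label{eq:sunflower}
F(N,t)\gg\frac{t}{\log N\log\log N},
\end{equation}
which is the best previous bound for $F$ known to us when $t=N^{o(1)}$. Even the sunflower conjecture would only remove the factor $\log\log N$ from this argument, leaving it short of Theorem~\ref{thm:main} by a factor $\log t$. The first assertion of Theorem~\ref{thm:main2}, with some constant $C_k$, would follow from the Erd\H{o}s--Szemer\'edi form of the conjecture \cite{ESz}, and for $k=3$ it follows from the theorem of Naslund and Sawin \cite{NS}. Our proof does not use sunflowers.

For unrestricted progressions, Schoen \cite{Schoen} proved $G(N,t)\gg t/\log N$; see also Korsky \cite{Korsky}. Szemer\'edi and Vu \cite{SV} showed that $G(N,t)$ exceeds $t$ by a power of $t$ when $t\ge N^{\theta}$ for a fixed $\theta>0$. By \eqref{eq:ES-upper2}, no such bound holds for $F$ below $\sqrt N$. Conlon, Fox and Pham \cite{CFP1,CFP2} obtained homogeneous generalized progressions when $t\ge N^\theta$, and their results give $F(N,t)\asymp t^2$ for $t\ge C\sqrt N$. Their constants depend on $\theta$, and the dimension of the progressions is bounded. In Theorem~\ref{thm:main} the relevant dimension is about $\log N/\log t$, and the main difficulty is to lose only a factor linear in it.

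We do not determine the order of $F$ for $\log N\ll t<(\log N)^6$. In that range \eqref{eq:ES-upper} and \eqref{eq:sunflower} differ by a factor $O((\log\log N)^2)$. We expect the upper bound to be correct there too.

\begin{conjecture}\label{conj:all}
There is an absolute constant $c>0$ such that, for $N\ge2$ and $2\log N\le t\le N$,
\[
F(N,t)\ge\frac{c\,t}{\log N}\log\frac{t}{\log N}.
\]
\end{conjecture}

All logarithms are natural, and all implied constants are absolute.

\medskip
\noindent\textbf{Outline of the proofs.}
Our starting point is the method of Hegyv\'ari, Pham and Xue \cite{HPX}. For the subset sums of a perturbed binary sequence, they use the pigeonhole principle to produce disjoint pairs of sets with prescribed differences of sums, and then switch independently within each pair. We build such switches in an arbitrary set. After discarding part of $A$, every element is a signed sum of a fixed set $S$ of $O(\log N)$ elements, and there are many disjoint switches for each element of $S$. We use them to correct rounding errors. This shows that $\FS(A)$ contains the image of every lattice point in a certain zonotope. The use of a stable subset, a reserve and a zonotope follows the general scheme of \cite{CFP2}. A similar rounding step appears in \cite{CMZ}.

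The zonotope is generated by $r\asymp t\log t/\log N$ disjoint bases. We prove that it still covers space under lattice translations after being shrunk by a factor of order $r$, whatever its dimension. Here we use the splitting argument from the recent solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}, in the form given by Karingula and Lovett \cite{KL}. The covering supplies a lattice point with $\gg r$ consecutive multiples in the zonotope.

For Theorem~\ref{thm:main2}, we find disjoint sets with sums $d,2d,4d,\ldots,2^{k-1}d$, the same doubling pattern as in \cite{HPX}. A weighted count of such configurations is an average of products over a finite group of characters. A random choice of weights makes every product smaller in modulus than the contribution of the empty configuration. This is an approximate version of the character argument of van Emde Boas and Kruyswijk \cite{EBK} for zero-sum sequences.

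\section{The sharp lower bound}\label{sec:sharp}

Throughout this section, $N\ge2$ and $A\subseteq\{1,\ldots,N\}$ has $t$ elements. Let $h<N$ and $r$ be positive integers, and put
\[
s:=\lfloor5\log N\rfloor,\qquad T:=32s^2h,\qquad K:=2s^2T.
\]
We assume that
\begin{equation}\label{eq:parameters}
K\le r,\qquad Ks+\frac{6r\log N}{\log(h+1)}<t.
\end{equation}
The values of $h$ and $r$ are chosen in Section~\ref{sec:choice}.

\subsection{Collisions and switches}

For an integer $g\ge1$, call $D\subseteq A$ \emph{$g$-dissociated} if the equation $\sum_{a\in D}x_aa=0$ has no nonzero integer solution with all $|x_a|\le g$. For $B\subseteq A$, let $\dim_gB$ be the largest size of a $g$-dissociated subset of $B$. The pigeonhole principle bounds these dimensions.

\begin{lemma}\label{lem:pigeonhole}
For $1\le g<N$, one has $\dim_gA\le3\log N/\log(g+1)$. In particular, $\dim_gA\le s$.
\end{lemma}

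\begin{proof}
If $D$ is $g$-dissociated, the sums $\sum_{a\in D}x_aa$ with $x_a\in\{0,\ldots,g\}$ are distinct integers in $[0,gN^2]$. Hence $(g+1)^{|D|}\le gN^2+1\le N^3$. The last assertion follows from $3/\log2<5$.
\end{proof}

Let $A^*$ be a subset of $A$ that maximizes
\[
|B|-K\dim_1B-2r\dim_hB\qquad(B\subseteq A).
\]
By Lemma~\ref{lem:pigeonhole} and \eqref{eq:parameters}, this quantity is positive at $B=A$. It vanishes at $B=\emptyset$, so $A^*$ is nonempty. Maximality gives
\begin{equation}\label{eq:stable}
|A^*\setminus B|\ge K(\dim_1A^*-\dim_1B)+2r(\dim_hA^*-\dim_hB)\qquad(B\subseteq A^*),
\end{equation}
and both terms on the right are nonnegative.

Put $\sigma:=\dim_1A^*$, so that $1\le\sigma\le s$. If $D\subseteq A^*$ is $1$-dissociated and $|D|=\sigma$, then every $a\in A^*$ can be written as
\begin{equation}\label{eq:span}
a=\sum_{b\in D}x_bb,\qquad x_b\in\{-1,0,1\}.
\end{equation}
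This is clear for $a\in D$. Otherwise $D\cup\{a\}$ satisfies a nontrivial relation with coefficients in $\{-1,0,1\}$, and this relation must involve $a$.

Fix one $1$-dissociated set $S\subseteq A^*$ of size $\sigma$, and let
\[
\mathcal I:=S\times\{-1,1\}\times\{1,\ldots,T\}.
\]
We call $(b,\eta)$ the \emph{type} of the index $\iota=(b,\eta,i)$. The next lemma provides $T$ switches of each type.

\begin{lemma}\label{lem:switches}
There is a set $W\subseteq A^*$ with $|W|\le K$, containing pairwise disjoint sets $P_\iota,Q_\iota$ $(\iota\in\mathcal I)$, each of size at most $s$, such that
\[
\Sigma(P_\iota)-\Sigma(Q_\iota)=\eta b\qquad\text{whenever $\iota$ has type $(b,\eta)$}.
\]
\end{lemma}

\begin{proof}
We choose disjoint $1$-dissociated sets $D_\iota\subseteq A^*$ of size $\sigma$, one at a time. Before the last choice, fewer than $\sigma|\mathcal I|=2\sigma^2T\le K$ elements have been used. By \eqref{eq:stable}, the set $B$ of unused elements still has $\dim_1B=\sigma$, so the process can be completed. Let $W$ be the union of the sets $D_\iota$. For $\iota$ of type $(b,\eta)$, apply \eqref{eq:span} to write $\eta b$ as a signed sum of elements of $D_\iota$. Let $P_\iota$ and $Q_\iota$ be the sets of elements with coefficients $1$ and $-1$, respectively.
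\end{proof}

\subsection{A lattice model for the subset sums}

Define $\pi:\R^S\to\R$ by $\pi(x)=\sum_{b\in S}x_bb$. Using \eqref{eq:span}, choose for each $a\in A^*$ a vector $\tilde a\in\{-1,0,1\}^S$ with $\pi(\tilde a)=a$. For $b\in S$, we take $\tilde b$ to be the corresponding unit vector. Put
\[
V:=\operatorname{span}_{\R}\{x\in\Z^S:\pi(x)=0,\ \|x\|_\infty\le2sh\},\qquad E:=\R^S/V.
\]
Let $\Lambda$ be the image of $\Z^S$ in $E$, and let $\bar a\in\Lambda$ be the image of $\tilde a$. The vectors $\bar b$ $(b\in S)$ span $E$. Since $V\subseteq\ker\pi$, the map $\pi$ induces a linear functional on $E$, which we also denote by $\pi$. It takes integer values on $\Lambda$, and $\pi(\bar a)=a$. In particular, $E\ne0$.

We use the base packing theorem of Edmonds \cite{Edmonds}: a finite family of vectors spanning $E$ contains $n$ disjoint bases if, for every subspace $L\subseteq E$, at least $n\codim L$ of its members lie outside $L$.

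\begin{lemma}\label{lem:bases}
There is a set $U\subseteq A^*\setminus W$ such that the family $(\bar a)_{a\in U}$ is a union of $r$ disjoint bases of $E$.
\end{lemma}

\begin{proof}
Let $L\subseteq E$ be a subspace, and put $B:=\{a\in A^*:\bar a\in L\}$. Choose an $h$-dissociated set $D\subseteq B$ of size $\dim_hB$, and a set $J\subseteq S$ such that $(\bar b)_{b\in J}$ is a basis modulo $L$. Then $D\cap J=\emptyset$ and $|D\cup J|\le2s$.

We claim that $D\cup J$ is $h$-dissociated. Suppose that $\sum_{a\in D\cup J}x_aa=0$ with integers $|x_a|\le h$. The integer vector $\sum x_a\tilde a$ lies in $\ker\pi$ and has norm at most $2sh$, so it belongs to $V$. Thus $\sum x_a\bar a=0$. Reducing modulo $L$ shows that $x_a=0$ on $J$, and then $x_a=0$ on $D$ by the choice of $D$.

It follows that $\dim_hA^*\ge\dim_hB+\codim L$. By \eqref{eq:stable}, at least $2r\codim L$ of the vectors $\bar a$ lie outside $L$. Edmonds's theorem gives $2r$ disjoint bases, and at most $|W|\le K\le r$ of them use an element of $W$.
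\end{proof}

Put
\[
\tilde q_\iota:=\sum_{a\in Q_\iota}\tilde a,\qquad
q:=\sum_{\iota\in\mathcal I}\sum_{a\in Q_\iota}\bar a\in\Lambda.
\]
Note that $\|\tilde q_\iota\|_\infty\le s$ and $\pi(q)\ge0$. The switches allow us to replace fractional coefficients by zeros and ones.

\begin{proposition}\label{prop:filling}
Suppose that $z\in\Lambda$ can be written as
\[
z=\lambda q+\sum_{a\in U}c_a\bar a,\qquad \tfrac14\le\lambda\le1,\quad 0\le c_a\le1.
\]
Then $\pi(z)\in\FS(A)\cup\{0\}$.
\end{proposition}

\begin{proof}
The vector $y:=\lambda\sum_\iota\tilde q_\iota+\sum_{a\in U}c_a\tilde a\in\R^S$ has image $z$ in $E$. Consider the points $((\gamma_a),(\lambda_\iota))\in[0,1]^U\times[0,1]^{\mathcal I}$ satisfying
\[
\sum_{a\in U}\gamma_a\tilde a+\sum_{\iota\in\mathcal I}\lambda_\iota\tilde q_\iota=y,
\qquad
\sum_{i=1}^T\lambda_{(b,\eta,i)}=\lambda T\quad\text{for each type $(b,\eta)$}.
\]
These points form a nonempty polytope, cut out of a cube by $3\sigma$ linear equations. At a vertex of this polytope, at most $3\sigma\le3s$ coordinates lie strictly between $0$ and $1$. Fix a vertex, and let $U_1\subseteq U$ and $\mathcal I_1\subseteq\mathcal I$ be the sets of coordinates equal to $1$. Then $\mathcal I_1$ contains at least
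\begin{equation}\label{eq:available}
T/4-3s\ge5s^2h
\end{equation}
indices of each type. Moreover, the integer vector
\[
y_1:=\sum_{a\in U_1}\tilde a+\sum_{\iota\in\mathcal I_1}\tilde q_\iota
\]
satisfies $\|y-y_1\|_\infty\le3s^2$.

Since $z\in\Lambda$, there is $y_2\in\Z^S$ with $y_2-y\in V$. The space $V$ has a basis of at most $s$ integer vectors, each of norm at most $2sh$. Subtracting an integer combination of them from $y_2$, we may assume that $\|y_2-y\|_\infty\le2s^2h$. Hence $x:=y_2-y_1\in\Z^S$ has $\|x\|_\infty\le5s^2h$, and
\[
\pi(z)=\pi(y_2)=\Sigma(U_1)+\sum_{\iota\in\mathcal I_1}\Sigma(Q_\iota)+\sum_{b\in S}x_bb.
\]
Start from the set $U_1\cup\bigcup_{\iota\in\mathcal I_1}Q_\iota$. For each $b\in S$ with $x_b\ne0$, use \eqref{eq:available} to select $|x_b|$ indices $\iota\in\mathcal I_1$ of type $(b,\operatorname{sgn}x_b)$, and exchange $Q_\iota$ for $P_\iota$ at each of them. The sets $U_1,P_\iota,Q_\iota$ are pairwise disjoint, so the result is a subset of $A$ with sum $\pi(z)$.
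\end{proof}

\subsection{Covering by a zonotope}

We now show that an arbitrary point can be moved to a lattice point by changing each of its coefficients by $O(1/r)$. This subsection does not involve $A$.

By a \emph{density} we mean a measurable function $f:\R^\ell\times\{0,1\}^j\to[0,\infty)$, for some $j\ge0$, with bounded support and total integral one. We use Lebesgue measure on the first factor and counting measure on the second. A vector $u\in\R^\ell$ is identified with $(u,0)\in\R^{\ell+j}$. Let $\mu(f)\in\R^{\ell+j}$ be the barycenter of $f$, and put
\[
\Delta(f,u):=\frac12\int|f(p+u)-f(p)|\,dp=1-\int\min\{f(p+u),f(p)\}\,dp.
\]
The next lemma is a variant of \cite[Lemma~1.4]{KL}, with integers in place of signs. We include its proof, which is the argument of Karingula and Lovett.

\begin{lemma}\label{lem:splitting}
Let $f$ be a density, and let $u_1,\ldots,u_n\in\R^\ell$ satisfy $\Delta(f,4u_i)\le1/2$ for all $i$. For any real numbers $x_1,\ldots,x_n$, there are integers $z_1,\ldots,z_n$ such that
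\[
\mu(f)+\sum_{i=1}^n(x_i-z_i)u_i\in\conv\{f>0\}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $j$ simultaneously. The case $n=0$ is the standard fact that, in finite dimension, a convex set carrying a probability measure contains its barycenter.

For $n\ge1$, define a function with one more binary coordinate by
\[
g(p,0):=\tfrac12\max\{f(p+2u_n),f(p-2u_n)\},\qquad
g(p,1):=\tfrac12\min\{f(p+2u_n),f(p-2u_n)\}.
\]
Since $g(p,0)+g(p,1)$ is the average of $f(p+2u_n)$ and $f(p-2u_n)$, the function $g$ is a density, and
\[
\mu(g)=(\mu(f),\beta),\qquad \beta:=\tfrac12\bigl(1-\Delta(f,4u_n)\bigr)\ge\tfrac14.
\]
The inequality
\[
|\max(a,b)-\max(a',b')|+|\min(a,b)-\min(a',b')|\le|a-a'|+|b-b'|
\]
gives $\Delta(g,u)\le\Delta(f,u)$ for every $u\in\R^\ell$. By induction, there are integers $z_1,\ldots,z_{n-1}$ such that
\[
(y,\beta)\in\conv\{g>0\},\qquad y:=\mu(f)+\sum_{i<n}(x_i-z_i)u_i.
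\]

Write $(y,\beta)$ as a finite convex combination of points of $\{g>0\}$. The points with last coordinate $1$ have total weight $\beta$. If $g(p,0)>0$, then at least one of $p\pm2u_n$ lies in $\{f>0\}$, and we replace $(p,0)$ by such a point. If $g(p,1)>0$, then both do, and we replace $(p,1)$ by $p+2\theta u_n\in\conv\{f>0\}$, with a common parameter $\theta\in[-1,1]$. Thus, for some $\gamma$ independent of $\theta$,
\[
y+(\gamma+2\beta\theta)u_n\in\conv\{f>0\}\qquad(-1\le\theta\le1).
\]
The coefficient of $u_n$ ranges over a closed interval of length $4\beta\ge1$. It therefore takes a value $x_n-z_n$ with $z_n\in\Z$.
\end{proof}

We apply this to the uniform density on a zonotope. The generators are first rescaled so that none contributes too much to the volume, by a variational choice similar to that of Barthe \cite{Barthe}.

\begin{proposition}\label{prop:covering}
Let $\ell\ge1$, and suppose that the family $u_1,\ldots,u_n$ is a union of $r$ disjoint bases of $\R^\ell$. Then every $y\in\R^\ell$ can be written as
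\[
y=\sum_{i=1}^nz_iu_i+\sum_{i=1}^n\eps_iu_i,\qquad z_i\in\Z,\quad|\eps_i|\le\frac{32}{r}.
\]
\end{proposition}

\begin{proof}
For $c\in(0,\infty)^n$, the zonotope $Z(c):=\{\sum_iw_iu_i:|w_i|\le c_i/2\}$ has volume
\[
\Phi(c)=\sum_{|I|=\ell}\bigl|\det(u_i)_{i\in I}\bigr|\prod_{i\in I}c_i;
\]
see \cite{Shephard}. There is $\kappa>0$ such that $\Phi(c)\ge\kappa\prod_{i\in I}c_i$ for each of the $r$ given bases $I$. Taking the geometric mean of these inequalities, we obtain
\[
\Psi(c):=\frac2r\sum_{i=1}^n\log c_i-\log\Phi(c)\le\frac1r\sum_{i=1}^n\log c_i-\log\kappa.
\]
Hence $\Psi$ attains its maximum on $(0,1]^n$. Fix a maximizer $c$, and write $Z=Z(c)$. Every coordinate of $c$ may be decreased, so $\partial_i\Psi(c)\ge0$. In other words,
\begin{equation}\label{eq:leverage}
\frac{\partial_i\Phi(c)}{\Phi(c)}\le\frac2{rc_i}\qquad(1\le i\le n).
\end{equation}

For $\lambda>0$, the set $Z\cup(Z+\lambda u_i)$ lies in a translate of the zonotope obtained by increasing $c_i$ by $\lambda$. Since $\Phi$ is affine in each variable, that zonotope has volume $\Phi(c)+\lambda\partial_i\Phi(c)$. Let $f_\rho$ be the uniform density on the dilate $\rho Z$. Taking $\lambda=4/\rho$ and using \eqref{eq:leverage}, we find that
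\begin{equation}\label{eq:shift}
\Delta(f_\rho,4u_i)=\frac{\operatorname{vol}\bigl((Z+\lambda u_i)\setminus Z\bigr)}{\operatorname{vol}Z}\le\frac8{\rho rc_i}.
\end{equation}

For $j\ge0$, put $I_j:=\{i:2^{-j-1}<c_i\le2^{-j}\}$ and $\rho_j:=2^{j+5}/r$. By \eqref{eq:shift}, one has $\Delta(f_{\rho_j},4u_i)\le1/2$ for $i\in I_j$. Also $\mu(f_{\rho_j})=0$. Lemma~\ref{lem:splitting} shows that, modulo $\sum_i\Z u_i$, any real combination of the vectors $u_i$ $(i\in I_j)$ is congruent to a point of $\rho_jZ$, that is, to a point
\begin{equation}\label{eq:stage}
\sum_{i=1}^nw_i^{(j)}u_i,\qquad|w_i^{(j)}|\le\frac{2^{j+4}c_i}{r}.
\end{equation}

Write $y=\sum_ix_iu_i$, and go through the values of $j$ in decreasing order, starting from the largest $j$ with $I_j\ne\emptyset$. At stage $j$, replace the part of the current combination indexed by $I_j$ by a congruent expression \eqref{eq:stage}, and collect terms. If $i\in I_{j_0}$, then the coefficient of $u_i$ equals $w_i^{(j_0)}$ after stage $j_0$, and each later stage $j<j_0$ adds $w_i^{(j)}$ to it. Its final value $\eps_i$ therefore satisfies
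\[
|\eps_i|\le\sum_{j=0}^{j_0}\frac{2^{j+4}c_i}{r}\le\frac{2^{j_0+5}c_i}{r}\le\frac{32}r.\qedhere
\]
\end{proof}

\subsection{Choice of parameters and proof of Theorem~\ref{thm:main}}\label{sec:choice}

The two preceding propositions combine as follows.

\begin{proposition}\label{prop:multiples}
Assume \eqref{eq:parameters}, and put $m:=\lfloor r/400\rfloor$. There is a positive integer $d$ such that $jd\in\FS(A)$ for all integers $m\le j\le3m$.
\end{proposition}

\begin{proof}
Since $s\ge3$, we have $r\ge K>400$, so $m\ge1$. By Lemma~\ref{lem:bases}, Proposition~\ref{prop:covering} applies in $E$ to the family $(\bar a)_{a\in U}$. Applying it to the point $(q+\sum_{a\in U}\bar a)/(4m)$, we obtain $v\in\Lambda$ with
\[
v=\frac{q}{4m}+\sum_{a\in U}\Bigl(\frac1{4m}-\eps_a\Bigr)\bar a,\qquad|\eps_a|\le\frac{32}r<\frac1{12m}.
\]
The number $d:=\pi(v)$ is an integer. It is positive because $\pi(q)\ge0$, the set $U$ is nonempty, and every coefficient $1/(4m)-\eps_a$ is positive.

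For $m\le j\le3m$, we have $j/(4m)\in[1/4,3/4]$ and $|j\eps_a|\le1/4$. Thus $jv\in\Lambda$ satisfies the hypothesis of Proposition~\ref{prop:filling}, and $jd=\pi(jv)\in\FS(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\log N)^6\le t\le N$, with $N$ large, and take
\[
h:=\lfloor t^{1/7}\rfloor,\qquad r:=\Bigl\lfloor\frac{t\log t}{100\log N}\Bigr\rfloor.
\]
Since $s\le5t^{1/6}$, we have
\[
Ks=64s^5h\le2\cdot10^5\,t^{41/42}\le t/2
\]
for large $N$. In particular, $K\le t/\log N\le r$. Also $\log(h+1)\ge\frac17\log t$, and so
\[
\frac{6r\log N}{\log(h+1)}\le0.42\,t.
\]
This verifies \eqref{eq:parameters}. Proposition~\ref{prop:multiples} now gives
\[
F(N,t)\ge2\Bigl\lfloor\frac r{400}\Bigr\rfloor+1\ge10^{-5}\,\frac{t\log t}{\log N}
\]
for large $N$. The matching upper bound follows from \eqref{eq:ES-upper} if $t<\frac13N^{1/3}$. If $\frac13N^{1/3}\le t\le\frac12\sqrt N$, then $\log t\asymp\log N$, and it follows from \eqref{eq:ES-upper2}.
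\end{proof}

\section{The logarithmic threshold}\label{sec:threshold}

Fix $k\ge2$ and positive integers $m_1,\ldots,m_k$ with $m_1=1$, and put $m:=m_1+\cdots+m_k$. We look for disjoint sets whose sums are proportional to these integers. Let
\[
\Gamma:=\{z\in\mathbb C^k:|z_1|=\cdots=|z_k|=1,\ z_1^{m_1}\cdots z_k^{m_k}=1\}.
\]
This is a compact group under coordinatewise multiplication, parametrized freely by $z_2,\ldots,z_k$. With respect to its Haar probability measure, the monomial $z_1^{x_1}\cdots z_k^{x_k}$ has integral $1$ if $x_j=m_jx_1$ for all $j$, and integral $0$ otherwise. Define
\[
f(z):=1-\Bigl(1-\frac1m\Bigr)\sum_{j=1}^k\frac{m_j}{m}z_j,
\]
so that $1/m\le|f|\le2$ on $\Gamma$. Although $f$ has constant term $1$, its geometric mean on $\Gamma$ is smaller than $1$.

\begin{lemma}\label{lem:mahler}
One has
\[
\int_\Gamma\log|f|\le-\gamma,\qquad\gamma:=\frac1{4me^k\sqrt{m_1\cdots m_k}}.
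\]
\end{lemma}

\begin{proof}
The power series of the logarithm converges uniformly, and gives
\[
\int_\Gamma\log|f|=-\sum_{n\ge1}\frac{(1-1/m)^n}{n}\int_\Gamma\Bigl(\sum_{j=1}^k\frac{m_j}mz_j\Bigr)^n.
\]
Each integral on the right is real and nonnegative, by the multinomial theorem. For $n=m$, it equals
\[
\frac{m!}{m^m}\prod_{j=1}^k\frac{m_j^{m_j}}{m_j!}\ge\prod_{j=1}^k\frac1{e\sqrt{m_j}},
\]
where we used $(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$. Since $(1-1/m)^m\ge1/4$, this single term proves the lemma.
\end{proof}

\begin{proposition}\label{prop:ratios}
Let $N\ge2$, and let $A\subseteq\{1,\ldots,N\}$ satisfy
\[
|A|\ge24m^5e^{2k}m_1\cdots m_k\log N.
\]
Then there are pairwise disjoint nonempty sets $P_1,\ldots,P_k\subseteq A$ with $\Sigma(P_j)=m_j\Sigma(P_1)$ for all $j$.
\end{proposition}

\begin{proof}
The hypothesis implies $N\ge|A|\ge m$. Put $M:=N^3$, and let $\Gamma_M$ be the subgroup of $\Gamma$ on which $z_2,\ldots,z_k$ are $M$th roots of unity. Thus $|\Gamma_M|=N^{3(k-1)}$.

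Choose independent Haar-distributed points $\omega_a\in\Gamma$ $(a\in A)$, and define
\[
R(\zeta):=\prod_{a\in A}f(\omega_a\zeta^a)\qquad(\zeta\in\Gamma_M).
\]
For fixed $\zeta$, the points $\omega_a\zeta^a$ are again independent and Haar-distributed. So $\log|R(\zeta)|$ is a sum of $|A|$ independent random variables, each with mean at most $-\gamma$ and with values in an interval of length $\log(2m)\le m$. By Hoeffding's inequality,
\[
\mathbb P\bigl(|R(\zeta)|\ge1\bigr)\le\exp\!\left(-\frac{2\gamma^2|A|}{m^2}\right)\le N^{-3m}.
\]
Since $k-1<m$, we can fix the points $\omega_a$ so that $|R(\zeta)|<1$ for every $\zeta\in\Gamma_M$. In particular, the average of $R$ over $\Gamma_M$ is not equal to $1$.

Expanding the product gives
\[
R(\zeta)=\sum_{(P_1,\ldots,P_k)}w(P_1,\ldots,P_k)\prod_{j=1}^k\zeta_j^{\Sigma(P_j)}.
\]
Here the sum is over all $k$-tuples of pairwise disjoint subsets of $A$, the weights do not depend on $\zeta$, and $w(\emptyset,\ldots,\emptyset)=1$. Averaging over $\Gamma_M$ retains exactly the tuples with
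\[
\Sigma(P_j)\equiv m_j\Sigma(P_1)\pmod M\qquad(2\le j\le k).
\]
As the average is not $1$, some tuple other than $(\emptyset,\ldots,\emptyset)$ satisfies these congruences. Both sides lie in $[0,m_jN^2]$, and $m_jN^2<M$, so the congruences are equalities. If one of the sets were empty, then all the sums would vanish and all the sets would be empty. Hence every $P_j$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first assertion is Proposition~\ref{prop:ratios} with $m_1=\cdots=m_k=1$.

For the second, take $m_j=2^{j-1}$. Then $24m^5e^{2k}m_1\cdots m_k\le e^{C_1k^2}$ for an absolute constant $C_1$. If $t\ge e^{C_1k^2}\log N$, every $t$-element subset $A$ of $\{1,\ldots,N\}$ contains disjoint sets with sums $d,2d,\ldots,2^{k-1}d$, for some $d\ge1$. Taking unions of these sets gives
\[
\{d,2d,3d,\ldots,(2^k-1)d\}\subseteq\FS(A).
\]
It remains to choose $k:=\lfloor(C_1^{-1}\log(t/\log N))^{1/2}\rfloor$, which is at least $2$ when $t\ge e^{4C_1}\log N$.
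\end{proof}

\section{Further discussion}\label{sec:discussion}

The following elementary digit construction shows where the order $t\log t/\log N$ comes from, and why homogeneity is a serious restriction.

\begin{proposition}\label{prop:example}
For every prime $p\ge3$ and every integer $D\ge1$, one has $F(p^{D+1},D(p-2))<p$.
\end{proposition}

\begin{proof}
Let $A:=\{p^i(1+pj):0\le i<D,\ 0\le j<p-2\}$. This is a set of $D(p-2)$ integers below $p^{D+1}$. Given a nonempty subset, let $i$ be the least exponent that occurs in it, and let $u\in[1,p-2]$ be the number of its elements with this exponent. Its sum has the form $p^i(u+pn)$ with $n\in\Z$. Hence no element of $\FS(A)$ has the form $p^vy$ with $y\equiv-1\pmod p$. On the other hand, write $d=p^vd'$ with $p\nmid d'$. Among any $p$ consecutive integers $x$, one satisfies $xd'\equiv-1\pmod p$, and then $xd\notin\FS(A)$.
\end{proof}

For $D\le p$, this example has $t\log t/\log N\asymp p$. Its $D$ digit positions play the role of the dimension of $E$, and it contains $p-2$ elements in each direction. The same set has much longer inhomogeneous progressions: the sums of $\lfloor p/2\rfloor$ elements with $i=0$ form a progression with difference $p$ and length $\gg p^2$.

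The hypothesis $t\ge(\log N)^6$ is needed only to make room for the switches, through the conditions on $K$ in \eqref{eq:parameters}. Taking $h$ to be a smaller power of $t$, the same proof works for $t\ge(\log N)^{5+\delta}$, with a constant depending on $\delta>0$. Proposition~\ref{prop:covering} holds in every dimension. A proof of Conjecture~\ref{conj:all} along these lines would therefore need a way of correcting all the rounding errors together, using a reserve of size comparable to $\log N$.

A stronger form of the conjecture asks for $\gg(t/\log N)\log(t/\log N)$ pairwise disjoint subsets with equal sums. By \eqref{eq:ES-upper}, this would be best possible. Theorem~\ref{thm:main} does not give it, since the representations in Proposition~\ref{prop:multiples} overlap. Theorem~\ref{thm:main2} has the correct dependence on $N$ for each fixed number $k$ of subsets, but its dependence on $k$ is exponential.

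\end{document}
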